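\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\core}{core}

\begin{document}

\title{Diamond subgroups and normal subgroups of profinite surface groups up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be a profinite surface group of genus $g\geq 2$. We prove that a semi-free subgroup of infinite index in $\Pi$ is determined up to isomorphism by the set of primes that divide its index only finitely often. We obtain a diamond theorem that has a weaker hypothesis than the known one and whose conclusion is the isomorphism type of the subgroup. We also classify all normal subgroups of infinite index, and we determine the normal subgroups with prosolvable quotient above which every subgroup of infinite index is semi-free.
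\end{abstract}
\maketitle

\section{Introduction}
A closed subgroup of a free profinite group is projective, but it need not be free. Melnikov classified the normal subgroups by counting their simple quotients \cite[Chapter 8]{RZ}. Haran's diamond theorem \cite{Haran}, extended to finite rank in \cite{BS}, shows that a subgroup is free if it contains the intersection of two normal subgroups but neither of the two. Other criteria are given in \cite{LvdD,Shusterman}.

This paper concerns the profinite surface group $\Pi$ of genus $g\geq 2$, that is, the \'etale fundamental group of a smooth projective curve of genus $g$ over an algebraically closed field of characteristic $0$. For a closed subgroup $N$ of infinite index put
\[
\pi(N)=\{p \text{ prime} : p^\infty\nmid[\Pi:N]\}.
\]
Zalesskii \cite{Zalesskii} showed that $N$ is projective if and only if $\pi(N)=\emptyset$, and carried Melnikov's theory over to the projective normal subgroups. In general one asks whether $N$ is \emph{semi-free}, which here means that every finite split embedding problem for $N$ is properly solvable (see \cite{BHH}). Bary-Soroker, Stevenson and Zalesskii \cite{BSZ} proved that $N$ is semi-free under Haran's hypothesis. Ginzburg and Shusterman \cite{GS} proved the same when $N$ is weakly maximal, and when $N$ is normal with hereditarily just infinite quotient.

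If $\pi(N)\neq\emptyset$, these results do not say which group $N$ is. Our objective is to identify it, and to do so under weaker hypotheses. For a set of primes $\pi$, let $\Sigma_\pi$ be the kernel of a fixed epimorphism from the profinite surface group of genus $2$ onto the infinite procyclic group
\[
Z(\pi)=\prod_{p\notin\pi}\Z_p\times\prod_{p\in\pi}\Z/p\Z .
\]
We write $d(G)$ for the minimal number of generators of $G$.

\begin{theorem}\label{thm:main}
Let $\Pi$ be a profinite surface group of genus $g\geq2$ and $N$ a closed subgroup of infinite index. Assume one of the following.
\begin{enumerate}
\item[(a)] $\Pi$ has normal subgroups $K_1\not\leq N$ and $K_2\not\leq N$ with $[K_1,K_2]\leq N$.
\item[(b)] $N$ contains a normal subgroup $K$ of $\Pi$ with $d(\Pi/K)\leq 2g-2$.
\item[(c)] $N$ contains a normal subgroup $K$ of $\Pi$ with $\Pi/K$ just infinite.
\end{enumerate}
Then $N$ is semi-free and $N\cong\Sigma_{\pi(N)}$.
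\end{theorem}

Since $[K_1,K_2]\leq K_1\cap K_2$, part (a) contains the diamond theorem of \cite{BSZ}; it also allows $K_1=K_2$. Part (c) extends the result of \cite{GS} on $K$ to all subgroups of infinite index above $K$. The bound in (b) is optimal: for every large $g$ the statement fails with $2g-1$ in place of $2g-2$ (Proposition~\ref{prop:sharp}).

The isomorphism comes from an analog of Iwasawa's theorem for subgroups that need not be projective.

\begin{theorem}\label{thm:unique}
A closed subgroup $N$ of infinite index in $\Pi$ is semi-free if and only if $N\cong\Sigma_{\pi(N)}$. The groups $\Sigma_\pi$ are pairwise non-isomorphic, and $\Sigma_\emptyset$ is free of countable rank.
\end{theorem}

We can also remove projectivity from Melnikov's classification. For a finite simple group $S$, let $r_S(G)\in\{0,1,\dots,\infty\}$ be the supremum of the $r$ such that $S^r$ is a quotient of $G$.

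\begin{theorem}\label{thm:normal}
\begin{enumerate}
\item[(a)] Let $N,N'$ be closed normal subgroups of infinite index in profinite surface groups of genera at least $2$. Then $N\cong N'$ if and only if $\pi(N)=\pi(N')$ and $r_S(N)=r_S(N')$ for every finite simple group $S$.
\item[(b)] A set of primes $\pi$ and a family $(r_S)_S$ are the invariants of a closed normal subgroup of infinite index in $\Pi$ if and only if $r_{\Z/p\Z}\in\{0,\infty\}$ for all $p$, and $r_S=\infty$ whenever a prime of $\pi$ divides $|S|$.
\end{enumerate}
\end{theorem}

For subgroups that are not normal, we have a necessary and sufficient condition over a large class of quotients. Let $O^p(G)$ be the kernel of the map from $G$ to its maximal pro-$p$ quotient.

\begin{theorem}\label{thm:exact}
Let $K$ be a closed normal subgroup of $\Pi$ such that each non-abelian simple group occurs only finitely often as a composition factor of $\Pi/K$; for instance, let $\Pi/K$ be prosolvable. The following are equivalent.
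\begin{enumerate}
\item[(a)] Every closed subgroup of infinite index that contains $K$ is semi-free.
\item[(b)] $K\not\leq O^p(U)$ for every open subgroup $U$ of $\Pi$ and every prime $p$.
\end{enumerate}
\end{theorem}

We do not have an equally explicit criterion for arbitrary $K$. Proposition~\ref{prop:sharp} exhibits an obstruction of another kind, and Example~\ref{ex:char} shows that the diamond theorem fails in positive characteristic.

Our proofs do not use the results of \cite{BSZ,GS}. We attach a second homology class to each embedding problem, and count solutions on open subgroups by means of a theorem of Dunfield and Thurston \cite{DT}. Finite groups equipped with a homology class play a similar role for $3$-manifolds in \cite{SW}. The back-and-forth argument is Iwasawa's, and the treatment of normal subgroups follows Melnikov's. Comparing ranks with Schreier's formula is an idea of Lubotzky and van den Dries \cite{LvdD}, developed further in \cite{Shusterman}.

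\section{Surface groups}
Subgroups of profinite groups are closed, and homomorphisms and cocycles are continuous. The core of a subgroup is the intersection of its conjugates in $\Pi$. Let
\[
\Gamma_h=\Big\langle x_1,y_1,\dots,x_h,y_h\ \Big|\ \prod_{i=1}^h[x_i,y_i]\Big\rangle ,
\]
so that $\Pi=\widehat\Gamma_g$. For a profinite group $G$ we write $H_2(G)$ for the inverse limit of the groups $H_2(Q,\Z)$ over the finite quotients $Q$ of $G$. It is dual to $H^2(G,\mathbb{Q}/\Z)$.

\begin{fact}\label{fact:open}
An open subgroup $U$ of $\Pi$ is a profinite surface group of genus $d(U)/2$, and
\[
d(U)-2=[\Pi:U](2g-2).
\]
The group $H^2(U,\F_p)$ has dimension $1$, and $H_2(U)$ is a free $\widehat\Z$-module on the fundamental class $[U]$. An inclusion $U'\leq U$ of open subgroups sends $[U']$ to $[U:U']\,[U]$.
\end{fact}

This follows from the corresponding statements for coverings of surfaces, because surface groups are good in the sense of Serre \cite{GJZ}. The \textbf{class} of a homomorphism $\psi$ from $\Gamma_h$ or $\widehat\Gamma_h$ to a finite group $Q$ is the image of the fundamental class in $H_2(Q)$. The next result builds on work of Livingston \cite{Livingston}.

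\begin{fact}[{\cite[Theorems 6.20 and 6.23]{DT}}]\label{fact:DT}
Let $Q$ be a finite group. For all large $h$, every element of $H_2(Q)$ is the class of an epimorphism $\Gamma_h\to Q$, and two epimorphisms with the same class differ by an orientation preserving automorphism of $\Gamma_h$.
\end{fact}

We also use the formula of Frobenius and Mednykh, in which $\chi$ runs over the irreducible characters of $Q$:
\begin{equation}\label{eq:FM}
|\Hom(\Gamma_h,Q)|=|Q|^{2h-1}\sum_\chi\chi(1)^{2-2h}.
\end{equation}

\begin{lemma}\label{lem:zero}
For a finite group $C$ and $h\geq1$, at least $|C|^{2h-1}/|H_2(C)|$ homomorphisms $\Gamma_h\to C$ have class $0$.
\end{lemma}

\begin{proof}
Let $\widetilde C\to C$ be a Schur cover, with kernel $Z\cong H_2(C)$. The map $H_2(\widetilde C)\to H_2(C)$ is zero, so a homomorphism that lifts to $\widetilde C$ has class $0$. By \eqref{eq:FM} there are at least $(|C||Z|)^{2h-1}$ homomorphisms to $\widetilde C$, and at most $|Z|^{2h}$ of them lie over a given homomorphism to $C$.
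\end{proof}

\begin{lemma}\label{lem:many}
Let $\alpha\colon A\to B$ be an epimorphism of finite groups with kernel $C$. There is $\varepsilon>0$ such that the following holds for all large $h$. If $a\in H_2(A)$ and $\mu\colon\Gamma_h\to B$ is an epimorphism of class $\alpha_*a$, then at least $\varepsilon|C|^{2h}$ epimorphisms $\psi\colon\Gamma_h\to A$ of class $a$ satisfy $\alpha\psi=\mu$.
\end{lemma}

\begin{proof}
Fix $h_1$ for which Fact~\ref{fact:DT} holds for $A$, and let $\nu\colon\Gamma_{h_1}\to A$ be an epimorphism of class $a$. For each $\lambda\colon\Gamma_{h-h_1}\to C$ of class $0$, define $\psi_\lambda\colon\Gamma_h\to A$ by $\nu$ on the first $h_1$ pairs of generators and by $\lambda$ on the others. These are distinct epimorphisms of class $a$. The epimorphism $\alpha\psi_\lambda$ does not depend on $\lambda$ and has class $\alpha_*a$. So for large $h$ there is one orientation preserving automorphism $\theta$ with $\alpha\psi_\lambda\theta=\mu$ for all $\lambda$. By Lemma~\ref{lem:zero} we may take $\varepsilon=|C|^{-2h_1-1}/|H_2(C)|$.
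\end{proof}

\section{Oriented embedding problems}
Let $N\leq\Pi$ have infinite index and put $\pi=\pi(N)$. We say that a statement holds for \textbf{small} $U$ if there is an open $U_0\geq N$ such that it holds for all open $U$ with $N\leq U\leq U_0$. As $U$ shrinks to $N$, both $[\Pi:U]$ and $d(U)$ tend to infinity. A homomorphism from $N$ to a finite group extends to small $U$ \cite[Lemma 1.2.5]{FJ}, and two extensions agree on small $U$.

\subsection{Orientations}
We have $H_2(N)=\varprojlim H_2(U)$ over the open $U\geq N$. By Fact~\ref{fact:open}, the transition maps on the $p$-components are eventually bijective if $p\in\pi$, and are divisible by arbitrarily high powers of $p$ otherwise. Hence
\begin{equation}\label{eq:H2}
H_2(N)\cong\prod_{p\in\pi}\Z_p .
\end{equation}
Fix a generator $\omega$ of this $\widehat\Z$-module. Its image in $H_2(U)$ is $\lambda_U[U]$ for some $\lambda_U\in\widehat\Z$. For each $p\in\pi$, the $p$-component of $\lambda_U$ is a unit for small $U$. For a finite group $A$, let $H_2(A)_\pi$ be the $\pi$-primary part of $H_2(A)$. It contains $\psi_*\omega$ for every $\psi\colon N\to A$.

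\begin{definition}
An \textbf{oriented embedding problem} (\textbf{OEP}) $(\mu,\alpha,a)$ for $N$ consists of epimorphisms $\mu\colon N\to B$ and $\alpha\colon A\to B$, with $A$ finite, and an element $a\in H_2(A)_\pi$ with $\alpha_*a=\mu_*\omega$. A \textbf{weak solution} is a homomorphism $\psi\colon N\to A$ with $\alpha\psi=\mu$ and $\psi_*\omega=a$. A surjective weak solution is called a \textbf{proper solution}. The OEP is \textbf{minimal} if $C=\ker\alpha$ is a minimal normal subgroup of $A$.
\end{definition}

Given an OEP, we fix an extension of $\mu$ to an open subgroup and denote it again by $\mu$. For small $U$, let $\Psi(U)$ be the set of epimorphisms $\psi\colon U\to A$ such that $\alpha\psi=\mu|_U$ and $\psi|_N$ is a weak solution.

\begin{lemma}\label{lem:Psi}
There is $\varepsilon>0$ such that $|\Psi(U)|\geq\varepsilon|C|^{d(U)}$ for small $U$. In particular, every OEP has a weak solution.
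\end{lemma}

\begin{proof}
If $\mu$ is defined on $U_0$, then $\mu_*[U]=[U_0:U]\,\mu_*[U_0]$. So for small $U$ we have $\mu_*[U]\in H_2(B)_\pi$. Also, for small $U$, the element $\lambda_U$ acts invertibly on $H_2(A)_\pi$ and $H_2(B)_\pi$. Put $a'=\lambda_U^{-1}a$. Then $\alpha_*a'=\lambda_U^{-1}\mu_*\omega=\mu_*[U]$. Each epimorphism $U\to A$ of class $a'$ that lifts $\mu|_U$ lies in $\Psi(U)$, and Lemma~\ref{lem:many} provides enough of these.
\end{proof}

\begin{proposition}\label{prop:oep}
The following are equivalent: {\rm(i)} $N$ is semi-free; {\rm(ii)} every OEP for $N$ is properly solvable; {\rm(iii)} every minimal OEP for $N$ is properly solvable.
\end{proposition}

\begin{proof}
A split problem $(\mu,\alpha)$ with section $s$ becomes an OEP on putting $a=s_*\mu_*\omega$, so (ii) implies (i). To deduce (ii) from (iii), factor $\alpha$ into epimorphisms whose kernels are minimal normal subgroups, equip the intermediate groups with the images of $a$, and solve one step at a time.

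Assume (i) and let $(\mu,\alpha,a)$ be an OEP. Take a weak solution $\psi_0$, put $A_0=\psi_0(N)$, and let $\iota\colon A_0\to A$ be the inclusion. Let $F$ be a finitely generated free profinite group with an epimorphism onto $C$, and form the free profinite product $P=A_0\amalg F$. We have an epimorphism $\beta\colon P\to A$, and a retraction $\rho\colon P\to A_0$ that kills $F$. They satisfy $\alpha\beta=\alpha\iota\rho$.

The inclusion of $A_0$ induces an isomorphism $H_2(A_0)\cong H_2(P)$ \cite[Section IV.1]{NSW}. Hence $\beta_*=\iota_*\rho_*$ on $H_2(P)$. By compactness, $P$ has a finite quotient $Q$ through which $\beta$ and $\rho$ factor and such that $\beta_*=\iota_*\rho_*$ already on $H_2(Q)$. The map $\rho\colon Q\to A_0$ splits, so (i) gives an epimorphism $\theta\colon N\to Q$ with $\rho\theta=\psi_0$. Then $\psi=\beta\theta$ is surjective, $\alpha\psi=\mu$, and $\psi_*\omega=\iota_*\rho_*\theta_*\omega=a$.
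\end{proof}

\subsection{Back and forth}
Let $N'$ be a subgroup of infinite index in a second profinite surface group of genus at least $2$, with $\pi(N')=\pi$. Fix a generator $\omega'$ of $H_2(N')$.

\begin{lemma}\label{lem:bf}
Assume that a minimal OEP $(\mu,\alpha\colon A\to B,a)$ for either of $N,N'$ is properly solvable whenever $A$ is a quotient of the other. Then $N\cong N'$.
\end{lemma}

\begin{proof}
Call a pair of epimorphisms $\mu\colon N\to B$, $\mu'\colon N'\to B$ onto a finite group a \emph{matching} if $\mu_*\omega=\mu'_*\omega'$. The maps onto the trivial group form a matching.

Given a matching and an open normal subgroup $D$ of $N$, put $A=N/(D\cap\ker\mu)$ and let $a$ be the image of $\omega$. Factor $A\to B$ into epimorphisms whose kernels are minimal normal subgroups. All the groups involved are quotients of $N$, so we can solve the resulting OEPs for $N'$ one after another. This gives a matching onto $A$ that lifts the given one, and whose kernel in $N$ lies in $D$.

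The same can be done with $N$ and $N'$ exchanged. Both groups are countably based, so alternating the two steps produces one inverse system of finite groups whose limit is isomorphic to each of them.
\end{proof}

\section{Diamond}\label{sec:diamond}
In this section we prove Theorems~\ref{thm:main} and \ref{thm:unique}. We first study a subgroup $N$ of infinite index that is \emph{not} semi-free. Throughout, $K$ is a normal subgroup of $\Pi$ contained in $N$.

\subsection{The obstruction}
By Proposition~\ref{prop:oep} there is a minimal OEP $(\mu,\alpha,a)$ for $N$ with no proper solution. Fix it, let $C$, $\Psi(U)$ and $\varepsilon$ be as above, and let $\ker\mu$ denote the kernel of the extension of $\mu$. Every $\psi\in\Psi(U)$ satisfies $\psi(N)C=A$ and $\psi(N)\neq A$, so $C\not\leq\psi(N)$. If $L\leq\ker\mu$ is a normal subgroup of $U$, then $\psi(L)$ is $1$ or $C$. In particular
\begin{equation}\label{eq:kill}
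\psi(K\cap\ker\mu)=1\qquad\text{for all }\psi\in\Psi(U).
\end{equation}

\begin{lemma}\label{lem:count}
Let $M$ be a normal subgroup of $\Pi$ and put $e=d(U/(U\cap M))$.
\begin{enumerate}
\item[(a)] At most $|C|^{e+|B|}$ elements of $\Psi(U)$ are trivial on $U\cap M\cap\ker\mu$.
\item[(b)] If $M\not\leq U$, then $e\leq d(U)/2+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $U/(U\cap M\cap\ker\mu)$ is generated by $e+|B|$ elements, and a lift of $\mu$ has at most $|C|$ possible values on each. This proves (a). For (b), note that $U/(U\cap M)\cong UM/M$, and that $d(UM)-2=(d(U)-2)/[UM:U]$ by Fact~\ref{fact:open}.
\end{proof}

\subsection{Abelian kernel}
The following lemma applies to any $N$ of infinite index.

\begin{lemma}\label{lem:H1}
If $H^1(N,D)$ is finite for some non-zero finite $N$-module $D$ over $\F_p$, then $K\leq O^p(N)$.
\end{lemma}

\begin{proof}
We claim that $K$ acts trivially on every finite $N$-module $E$ for which $H^1(N,E)$, or equivalently $Z^1(N,E)$, is finite. Extend the action to small $U$. A surface group has one defining relation, so $|Z^1(U,E)|\geq|E|^{d(U)-1}$. If a cocycle $c$ on $U$ vanishes on $N$, then for $k\in K$ and $u\in U$ we have
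\[
k\,c(u)=c(ku)=c(u\cdot u^{-1}ku)=c(u).
\]
So $c$ takes values in $E^K$. Since a cocycle is determined by its values on generators,
\[
|E|^{d(U)-1}\leq|Z^1(N,E)|\cdot|E^K|^{d(U)} .
\]
Letting $d(U)\to\infty$ gives $E^K=E$, as claimed.

Now let $P$ be a finite $p$-group that is a quotient of $N$. The module $E=D\otimes\F_p[P]$ has a filtration with all factors isomorphic to $D$, so $H^1(N,E)$ is finite. By the claim, $K$ acts trivially on $D$ and on $E$, hence on $\F_p[P]$. Thus $K$ has trivial image in $P$.
\end{proof}

\begin{proposition}\label{prop:abelian}
If $C$ is an abelian $p$-group, then $K\leq O^p(U)$ for every open $U\geq N$.
\end{proposition}

\begin{proof}
Let $U$ be small, and let $Z_U$ be the kernel of the restriction map $Z^1(U,C)\to Z^1(N,C)$. The group $Z^1(U,C)$ acts simply transitively on the lifts of $\mu|_U$ to $A$. Two lifts agree on $N$ exactly when they differ by an element of $Z_U$.

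For $\psi\in\Psi(U)$, the subgroup $\psi(N)\cap C$ is normal in $\psi(N)C=A$, hence trivial. So $\psi|_N=s\mu$ for one of the at most $|C|^{|B|}$ sections $s$ of $\alpha$. Therefore $\varepsilon|C|^{d(U)}\leq|C|^{|B|}|Z_U|$. As $|Z^1(U,C)|\leq|C|^{d(U)}$, the image of the restriction map has at most $|C|^{|B|}/\varepsilon$ elements.

Any finite set of cocycles on $N$ extends to small $U$, so $Z^1(N,C)$ is finite. Lemma~\ref{lem:H1} gives $K\leq O^p(N)$, and $O^p(N)\leq O^p(U)$ for every $U\geq N$.
\end{proof}

\subsection{Non-abelian kernel}
Suppose that $C\cong S^k$ with $S$ non-abelian simple. Let $L_U$ be the core of $U\cap\ker\mu$.

\begin{lemma}\label{lem:nonab}
\begin{enumerate}
\item[(a)] Let $L\leq\ker\mu$ be a normal subgroup of $U$, and let $R\lhd L$ with $L/R\cong S$. At most $|\Aut C|$ elements $\psi\in\Psi(U)$ satisfy $L\cap\ker\psi\leq R$.
\item[(b)] For every $t$ and small $U$, the group $L_U/\bigcap_{\psi\in\Psi(U)}(L_U\cap\ker\psi)$ has $S^t$ as a quotient.
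\end{enumerate}
\end{lemma}

\begin{proof}
(a) For such a $\psi$ we have $\psi(L)=C$, and minimality of $C$ gives $L\cap\ker\psi=\bigcap_{u\in U}R^u$. So $R$ determines $\psi|_L$ up to $\Aut C$. If $\psi$ and $\psi'$ agree on $L$, then each $\psi(u)^{-1}\psi'(u)$ lies in $C$ and centralizes $C$. Hence $\psi=\psi'$.

(b) Put $W=U\cap\ker\mu$ and $n=[\Pi:U]$. For each $\psi\in\Psi(U)$ choose a normal subgroup of $W$ with quotient $S$ that contains $\ker\psi$. By (a) we obtain $m\geq|\Psi(U)|/|\Aut C|$ distinct subgroups, and so an epimorphism $W\to S^m$. The image of $L_U$ is normal and has index at most $(n|B|)!$. It is therefore the product of all but at most $\log_2((n|B|)!)$ of the factors. By Lemma~\ref{lem:Psi}, $m$ grows exponentially with $n$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:unique}}
We first show that each hypothesis of Theorem~\ref{thm:main} makes $N$ semi-free. Assume that $N$ is not semi-free, and keep the notation above.

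\emph{Hypothesis} (b). If $[\Pi:U]=n$, Schreier's bound gives
\[
d(U/K)\leq n(2g-3)+1=d(U)-n-1 .
\]
By \eqref{eq:kill} and Lemma~\ref{lem:count}(a), $\varepsilon|C|^{d(U)}\leq|C|^{d(U)-n-1+|B|}$. This is false for large $n$.

\emph{Hypothesis} (a). Put $K=[K_1,K_2]$. For small $U$, neither $K_1$ nor $K_2$ lies in $U$.

Suppose first that $C$ is non-abelian, and put $L_i=U\cap K_i\cap\ker\mu$. By Lemma~\ref{lem:count}, at most $2|C|^{d(U)/2+1+|B|}$ elements of $\Psi(U)$ are trivial on $L_1$ or on $L_2$. So for small $U$ some $\psi\in\Psi(U)$ has $\psi(L_1)=\psi(L_2)=C$. Then $\psi([L_1,L_2])=[C,C]=C$, contrary to \eqref{eq:kill}.

Suppose next that $C$ is an abelian $p$-group, and take $U$ small with $d=d(U)>6$. The space $\Hom(U,\F_p)$ has dimension $d$. By Lemma~\ref{lem:count}(b), the homomorphisms that vanish on $U\cap K_i$ form a subspace of dimension at most $d/2+1$. Choose $\chi_1\in\Hom(U,\F_p)$ and $y\in U\cap K_1$ with $\chi_1(y)\neq0$. The conditions $\chi_2(y)=0$ and $\chi_1\cup\chi_2=0$ define a subspace of dimension at least $d-2>d/2+1$. So they hold for some $\chi_2$ with $\chi_2(z)\neq0$ for some $z\in U\cap K_2$. As the cup product vanishes, there is a homomorphism
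\[
U\to\mathrm{GL}_3(\F_p),\qquad u\mapsto\begin{pmatrix}1&\chi_1(u)&*\\0&1&\chi_2(u)\\0&0&1\end{pmatrix}.
\]
Its image is a $p$-group, and the image of $[y,z]\in K$ has corner entry $\chi_1(y)\chi_2(z)\neq0$. This contradicts Proposition~\ref{prop:abelian}.

\emph{Hypothesis} (c). If $C$ is an abelian $p$-group, take an open $U\geq N$ and an epimorphism $U\to\Z_p$. The core of its kernel has infinite index, and contains $K$ by Proposition~\ref{prop:abelian}. So this core is $K$. Then $\core(U)/K$ is abelian, and (a) holds with $K_1=K_2=\core(U)$. That case has been excluded.

Let $C\cong S^k$ be non-abelian. By Lemmas~\ref{lem:Psi} and \ref{lem:nonab}(b), we can choose an open $V_0\geq N$ such that some $\psi_0\in\Psi(V_0)$ is non-trivial on $L_{V_0}$, and such that
\[
|\Psi(V)|>k\,[\Pi:V_0]\,|\Aut C|\qquad\text{for all open $V$ with }N\leq V\leq V_0 .
\]
Let $\rho\colon L_{V_0}\to S$ be $\psi_0$ followed by a projection of $C$.

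Suppose that $V$ is one of these subgroups and that $\rho(L_V)=S$. The group $R=L_V\cap\ker\rho$ has at most $k[\Pi:V_0]$ conjugates in $\Pi$. By Lemma~\ref{lem:nonab}(a), there is $\psi\in\Psi(V)$ such that no conjugate of $L_V\cap\ker\psi$ lies in $R$. Since $L_V/R$ is non-abelian simple, the intersection of these finitely many conjugates does not lie in $R$ either. This intersection is $\core(\ker\psi)$. Now $V'=\psi^{-1}(\psi(N))$ is a proper open subgroup of $V$ containing $N$, and $L_{V'}\geq\core(\ker\psi)$. Hence $\rho(L_{V'})=S$.

Repeating this step gives a chain $V_0>V_1>\cdots$ above $N$. The normal subgroup $M=\bigcap_iL_{V_i}$ satisfies $\rho(M)=S$ by compactness. On the other hand $MK\leq\bigcap_iV_i$ has infinite index, so $M\leq K$. As $M\leq\ker\mu$, this contradicts \eqref{eq:kill}.

\emph{The isomorphism type.} The group $\Sigma_\pi$ satisfies hypothesis (b), so it is semi-free, and $\pi(\Sigma_\pi)=\pi$. By Proposition~\ref{prop:oep} and Lemma~\ref{lem:bf}, every semi-free $N$ of infinite index is isomorphic to $\Sigma_{\pi(N)}$. By \eqref{eq:H2}, the group $\Sigma_\pi$ determines $\pi$. Finally, for $\pi=\emptyset$ every finite embedding problem is an OEP with $a=0$. So $\Sigma_\emptyset$ is free of countable rank by Iwasawa's theorem \cite[Corollary 24.8.3]{FJ}. \qed

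\section{Applications}
\subsection{Proof of Theorem~\ref{thm:normal}}
For normal subgroups only one kind of obstruction can occur.

\begin{lemma}\label{lem:normal}
Let $N\lhd\Pi$ have infinite index, and let $(\mu,\alpha,a)$ be a minimal OEP for $N$ with no proper solution. Then $C$ is simple, no prime of $\pi(N)$ divides $|C|$, $A\cong B\times C$, and $r_C(N)=r_C(B)$.
\end{lemma}

\begin{proof}
For $\psi\in\Psi(U)$, the group $\psi(N)$ is a proper normal subgroup of $A$ with $\psi(N)C=A$. So $A=\psi(N)\times C\cong B\times C$, the group $C$ is simple, and $C$ is a quotient of $U/N$. This holds for all small $U$, so no prime of $\pi=\pi(N)$ divides $|C|$.

By the K\"unneth formula, $\alpha_*$ is injective on $H_2(A)_\pi$. Thus every lift of $\mu$ to $A$ is a weak solution. If $r_C(N)>r_C(B)$, some epimorphism $\nu\colon N\to C$ does not factor through $\mu$, and then $(\mu,\nu)\colon N\to B\times C$ is a proper solution. Hence $r_C(N)=r_C(B)$.
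\end{proof}

\emph{Part} (a). Isomorphic groups have the same invariants, by \eqref{eq:H2}. Conversely, assume that the invariants agree. If a minimal OEP for $N$ has no proper solution, then
\[
r_C(A)=r_C(B)+1>r_C(N)=r_C(N'),
\]
so $A$ is not a quotient of $N'$. By symmetry, Lemma~\ref{lem:bf} applies.

\emph{Part} (b), \emph{necessity}. If $r_{\Z/p\Z}(N)$ is finite, Lemma~\ref{lem:H1} with $K=N$ gives $N=O^p(N)$, so $r_{\Z/p\Z}(N)=0$. If $r=r_S(N)$ is finite, take an epimorphism $\mu\colon N\to S^r$ and a projection $\alpha\colon S^{r+1}\to S^r$ with section $s$. The minimal OEP $(\mu,\alpha,s_*\mu_*\omega)$ has no proper solution. By Lemma~\ref{lem:normal}, no prime of $\pi(N)$ divides $|S|$.

\emph{Part} (b), \emph{sufficiency}. Map $\Pi$ onto $Z(\pi)$ by sending $x_1$ to a generator and the other standard generators to $0$. The kernel $N_0$ is semi-free by Theorem~\ref{thm:main}(b). Let $\mathcal S$ be the set of simple groups $S$ with $r_S<\infty$. Their orders involve no prime of $\pi$.

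For each $S\in\mathcal S$ we construct a $\Pi$-invariant set $\mathcal R_S$ of exactly $r_S$ normal subgroups of $N_0$ with quotient $S$. If $S$ is abelian, take $\mathcal R_S=\emptyset$. Otherwise $|S|$ is even by the Feit--Thompson theorem, so $2\notin\pi$; and $S$ has two generators $s,t$ by \cite{AG}. Let $n$ be a power of $2$, let $\sigma$ generate $\Z/n\Z$, and consider the elements
\[
x=(s,1,\dots,1)\sigma,\qquad y=(t,1,\dots,1)
\]
of $S\wr\Z/n\Z$. Since $x^n=(s,\dots,s)$, the conjugates of $y$ under $\langle x^n\rangle$ generate the first factor. So the conjugates of $y$ under $\langle x\rangle$ generate $S^n$. The homomorphism from $\Pi$ that sends $x_1\mapsto x$, $x_2\mapsto y$ and the other generators to $1$ therefore maps $N_0$ onto $S^n$. This gives a $\Pi$-orbit of $n$ normal subgroups of $N_0$ with quotient $S$. Write $r_S$ as a sum of distinct powers of $2$, and let $\mathcal R_S$ be the union of the corresponding orbits.

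Consider the normal subgroups $N\leq N_0$ of $\Pi$ such that all composition factors of $N_0/N$ lie in $\mathcal S$, and $N$ is contained in no member of any $\mathcal R_S$. By compactness and Zorn's lemma there is a minimal such $N$. No prime of $\pi$ divides $[N_0:N]$, so $\pi(N)=\pi$. If $S\notin\mathcal S$, then $N$ maps onto every quotient $S^m$ of $N_0$, so $r_S(N)=\infty$.

Let $S\in\mathcal S$. The groups $N\cap R$ with $R\in\mathcal R_S$ are $r_S$ distinct normal subgroups of $N$ with quotient $S$. Let $M$ be the intersection of all the other normal subgroups of $N$ with quotient $S$. Then $M\lhd\Pi$, and $N/M$ is a direct power of $S$. Moreover $M$ lies in no member of any $\mathcal R_{S'}$. For $S'\not\cong S$ this is clear, and for $S'=S$ it holds because distinct non-abelian simple quotients are independent. By minimality $M=N$, so $r_S(N)=r_S$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}
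The group $O^p(U)$ has infinite index and has no quotient of order $p$, so it is not semi-free. Thus (a) implies (b).

Assume (b), and suppose that some $N\geq K$ of infinite index is not semi-free. We use the notation of Section~\ref{sec:diamond}. By Proposition~\ref{prop:abelian}, $C\cong S^k$ is non-abelian. Let $U_0$ be the domain of $\mu$ and put $K_0=K\cap L_{U_0}$. This is a normal subgroup of $\Pi$ that is open in $K$. It lies in every $L_U$, and by \eqref{eq:kill} in the kernel of every $\psi\in\Psi(U)$. By Lemma~\ref{lem:nonab}(b), for every $t$ some open normal subgroup $L_U/K_0$ of $\Pi/K_0$ maps onto $S^t$. Hence $S$ occurs infinitely often as a composition factor of $\Pi/K_0$, and so of $\Pi/K$. This contradicts the assumption on $K$. \qed

\subsection{The bound $2g-2$}
The count of generators below is in the spirit of \cite{DVL}.

\begin{proposition}\label{prop:sharp}
For every large $g$, the group $\Pi$ has a subgroup $N$ of infinite index that is not semi-free and whose core $K$ satisfies $d(\Pi/K)=2g-1$.
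\end{proposition}

\begin{proof}
Let $S=\mathrm{Sp}_6(2)$. This is a simple group with $\Aut S=S$ and $|H_2(S)|=2$ \cite{Atlas}. Let $P$ be a Sylow $2$-subgroup of $S$. Call a homomorphism from an open subgroup of $\Pi$ to $S$ \emph{essential} if its class is non-zero. For large $g$, every open subgroup has an essential epimorphism onto $S$, by Fact~\ref{fact:DT}. An extension of an essential homomorphism is essential, by Fact~\ref{fact:open}.

\emph{The subgroup.} Put $U_0=\Pi$. Given $U_i$, choose essential epimorphisms $\psi_1,\dots,\psi_t\colon U_i\to S$, one for each kernel that occurs, and put $U_{i+1}=\bigcap_j\psi_j^{-1}(P)$. Then $[U_i:U_{i+1}]=[S:P]^t$ is odd and greater than $1$. So $N=\bigcap_iU_i$ has infinite index, and $2\in\pi(N)$.

If $N$ were semi-free, Proposition~\ref{prop:oep} would give an epimorphism $\psi\colon N\to S$ with $\psi_*\omega\neq0$. It would extend to an essential epimorphism on some $U_i$. But then $\psi(N)\leq\psi(U_{i+1})$ would be a $2$-group. So $N$ is not semi-free, and $d(\Pi/K)\geq2g-1$ by Theorem~\ref{thm:main}(b).

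\emph{Chief factors.} Put $M_i=\core(U_i)$, so that $K=\bigcap_iM_i$. The group $M_{i+1}$ is the intersection of the kernels of the essential epimorphisms $\psi$ defined on conjugates of $U_i$. So $M_i/M_{i+1}$ is a direct power of $S$. Each of its simple factors has the form $M_i/(M_i\cap\ker\psi)$, and the stabilizer of that factor acts on it through an extension of $\psi$. By the Jordan--H\"older theorem we obtain:
\begin{itemize}
\item[$(*)$] Each chief factor of a finite quotient of $\Pi/K$ is a power of $S$, and the stabilizer in $\Pi$ of a simple factor acts on that factor through an essential homomorphism to $\Aut S=S$.
\end{itemize}

\emph{Generators.} We show by induction on $|G|$ that every finite quotient $G$ of $\Pi/K$ is generated by $2g-1$ elements. Let $T\cong S^n$ be a minimal normal subgroup of $G$, put $\bar G=G/T$, and let $Q$ be the permutation group induced on the $n$ factors. Since $\Aut S=S$, we have $G\cong\bar G\times_Q(S\wr Q)$. By induction there is an epimorphism $\phi\colon F\to\bar G$ with $F$ free profinite of rank $2g-1$. Let $V$, $\bar V$ and $F_1$ be the stabilizers of the first factor in $\Pi$, $\bar G$ and $F$. Then $F_1$ is free of rank
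\[
m=(2g-2)n+1=d(V)-1 .
\]

A homomorphism $\psi\colon F_1\to S$ induces a lift $F\to S\wr Q$ of $F\to Q$, under which $F_1$ acts on the first factor through $\psi$. Together with $\phi$ this defines a homomorphism $F\to G$. It is surjective provided that $\psi(\ker\phi)=S$ and that $\psi$ extends to no larger subgroup of $F$. Indeed, the image of $\ker\phi$ is then a subdirect subgroup of $T$, hence a product of diagonals over a system of blocks. The stabilizer of the block of the first factor acts on the corresponding diagonal through an extension of $\psi$. So the blocks are singletons, and the image of $\ker\phi$ is $T$.

A homomorphism $\psi$ that fails one of the two conditions is of one of the following types.
\begin{enumerate}
\item $\psi$ is not surjective. There are at most $2^{|S|}(|S|/2)^m$ of these.
\item $\psi$ extends to a larger subgroup. There are at most $2^n$ larger subgroups, each of rank at most $(m+1)/2$. This gives at most $2^n|S|^{(m+1)/2}$ homomorphisms.
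\item $\psi$ comes from an epimorphism $\bar V\to S$ that is trivial on $D=\ker(\bar G\to Q)$. Since $|\bar V/D|\leq n!$, there are at most $|S|\log_2(n!)$ of these.
\item $\psi$ is not of type (2), and comes from an epimorphism $\bar\psi\colon\bar V\to S$ with $\bar\psi(D)=S$. Then $D/(D\cap\ker\bar\psi)$ is a simple factor of a chief factor of $\bar G$. Its stabilizer acts through an extension of $\bar\psi$, so equals $\bar V$. By $(*)$, the composite $V\to\bar V\to S$ is essential. By \eqref{eq:FM} and Lemma~\ref{lem:zero}, there are at most $|S|^m\big(\frac12+\sum_{\chi\neq1}\chi(1)^{1-m}\big)$ of these.
\end{enumerate}
The sum of the four bounds, divided by $|S|^m$, tends to $1/2$ as $g\to\infty$, uniformly in $n\geq1$. There are $|S|^m$ homomorphisms $F_1\to S$ in all. So for large $g$ one of them gives an epimorphism $F\to G$.
\end{proof}

\subsection{Some examples}
The first example is the analog for $\Pi$ of Shusterman's theorem on quotients of finite abelian-simple length \cite[Theorem 1.1]{Shusterman}.

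\begin{example}
Suppose that $\Pi/K$ has a finite series of normal subgroups in which each factor is abelian or a product of non-abelian finite simple groups. Then every $N\geq K$ of infinite index is isomorphic to $\Sigma_{\pi(N)}$.

To see this, replace $K$ by the core of $N$, and let $T$ be the lowest non-trivial term of the series. If $T$ is abelian, apply Theorem~\ref{thm:main}(a) with $K_1=K_2$ the preimage of $T$. Otherwise a simple factor of $T$ has open normalizer, so its conjugates generate a finite normal subgroup. Apply Theorem~\ref{thm:main}(a) to the preimages of this subgroup and of its centralizer, which is open.
\end{example}

The second shows that the assumption on the characteristic cannot be dropped.

\begin{example}\label{ex:char}
Let $X$ be the smooth projective curve $y^2=x^5-x=(x^3-x)(x^2+1)$ over $\overline{\F}_3$, and put $\Delta=\pi_1(X)$. The curve has genus $2$ and Cartier--Manin matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so its $3$-rank is $2$. Let $N$ be the kernel of an epimorphism $\Delta\to\Z_3^2$. It is the intersection of two larger normal subgroups, and so satisfies Haran's hypothesis.

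Adjoining $\sqrt{x^2+1}$ gives an \'etale double cover of $X$, with character $\chi\colon\Delta\to\F_3^\times$. Its Prym variety is isogenous to the supersingular curve $v^2=x^3-x$. Hence $H^1(\Delta,\F_3(\chi))=0$. For open $U\geq N$, the module $\F_3(\chi)\otimes\F_3[\Delta/U]$ is filtered by copies of $\F_3(\chi)$, so Shapiro's lemma gives $H^1(U,\F_3(\chi))=0$. Therefore $H^1(N,\F_3(\chi))=0$. The epimorphism $\chi|_N$ thus does not lift to an epimorphism onto $\F_3\rtimes\F_3^\times$, and $N$ is not semi-free.
\end{example}

\end{document}
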